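# On Deciding Finite Determination of Maximal Invariant Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study linear systems
$$x\gets Ax+w$$
whose disturbance $w$ ranges over a polytope and whose state has to stay in a polyhedron $P$. The standard algorithm for the maximal invariant subset of $P$ adds the constraints of one time step after another, until they become redundant. If this happens, the set is called *finitely determined*. Sufficient conditions have been known since the work of Gilbert and Tan in 1991. We prove that without disturbances, finite determination is decidable for every rational matrix, and so is the question whether the maximal invariant set is a polyhedron. With disturbances, finite determination is decidable if $A$ has real eigenvalues, and Positivity-hard in general. With control inputs it is undecidable. Our procedures build on the sampling technique that Frohn, Giesl, Giesl, and Lommen introduced for the constant runtime problem of loops.

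## 1 Introduction

We ask whether a finite horizon suffices to tell which states of a linear system satisfy given linear constraints forever.

**Example 1 (Leading Example).** Consider the system
$$x_1\gets x_1+w\ \text{ with } w\in[1,2],\qquad x_2\gets 2x_2,$$
with the constraints $-10\le x_1\le x_2$. A state satisfies them up to time $T$, for all disturbances, iff $x_1\ge-10$ and $2^nx_2\ge x_1+2n$ for all $n\le T$. We will see that finitely many of these inequations imply all the others. This fails if the constraint $-10\le x_1$ is dropped.

The question arises in two areas. In constrained control, maximal invariant sets are the basis of reference governors and of terminal constraints in predictive control. They are computed by an iteration that stops exactly if the set is finitely determined [3, 11, 13]. In verification, finite determination of an undisturbed system means that the constraints are $k$-inductive for some $k$ [21]. Equivalently, finitely many unrollings yield the exact set of non-terminating inputs of the corresponding loop.

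Gilbert and Tan [11] proved finite determination for asymptotically stable systems with bounded constraints that have the origin in their interior. Kolmanovsky and Gilbert [13] extended this to small disturbances. Example 1 is neither stable nor bounded. In such cases the iteration is only a semi-decision procedure, and to our knowledge no general algorithm for predicting its termination was known. One obstacle is that mere membership in the maximal invariant set contains the Positivity problem for linear recurrences, whose decidability is open [15].

Frohn, Giesl, Giesl, and Lommen [10] decide, for undisturbed systems with real eigenvalues, whether the iteration reaches the *empty* set. Along a trajectory, each constraint has a bounded number of roots, independently of the initial state. They use this to replace the unknown horizon by a fixed number of widely spaced sample points, and then eliminate the state variables using eventual signs. We show that samples can also detect convergence to a non-empty set, even under disturbances.

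*Contributions:* Sect. 2 reduces the problem to cones. Sect. 3 decides finite determination for systems with disturbances and real eigenvalues (Thm. 8). Sect. 4 treats undisturbed systems with arbitrary eigenvalues, where we decide both finite determination and polyhedrality (Thms. 13 and 14). Sect. 5 proves Positivity-hardness for disturbances with arbitrary eigenvalues, and undecidability for control inputs (Thms. 15 and 16). Sect. 6 compares our results with earlier work.

## 2 Preliminaries

A *system* consists of a matrix $A\in\mathbb Q^{d\times d}$, a non-empty rational polytope $W$, and a rational polyhedron
$$P=\{x\in\mathbb R^d\mid c_ix+b_i\ge0\text{ for }1\le i\le m\}.$$
A step leads from $x$ to $Ax+w$ for any $w\in W$. The system is *undisturbed* if $W$ is a single point.

Let $O_T$ be the set of states from which every trajectory is in $P$ at the times $0,\dots,T$. The *maximal invariant set* is $O_\infty=\bigcap_TO_T$. It is *finitely determined* if $O_T=O_\infty$ for some $T$, or equivalently, if $O_T=O_{T+1}$ for some $T$. Minimizing over the disturbances gives
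$$O_T=\{x\mid c_iA^nx+\sigma_i(n)\ge0\text{ for all } i \text{ and } n\le T\},\qquad \sigma_i(n)=b_i+\sum_{s<n}\min_{w\in W}c_iA^sw.$$

Chaining $p$ steps yields the system with matrix $A^p$, disturbances $W+AW+\dots+A^{p-1}W$, and constraints $O_{p-1}$. Its $T$-th set is $O_{pT+p-1}$, so chaining affects neither $O_\infty$ nor finite determination. We can compute a $p$ such that $\lambda^p>0$ for all eigenvalues $\lambda\neq0$ where $\lambda/|\lambda|$ is a root of unity. Hence we assume throughout:
$$\text{every eigenvalue }\lambda\text{ is a non-negative real, or }\lambda/|\lambda|\text{ is not a root of unity.}\tag{Aper}$$

To homogenize, we add the trivial constraint $c_0=0$, $b_0=1$. For $\xi=(x,z)\in\mathbb R^{d+1}$, let
$$\ell_{i,n}(\xi)=c_iA^nx+\sigma_i(n)z,\qquad K_T=\{\xi\mid\ell_{i,n}(\xi)\ge0\text{ for all }0\le i\le m,\ n\le T\},$$
and $K_\infty=\bigcap_TK_T$. Note that $\ell_{0,n}(\xi)=z$.

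**Lemma 2 (Reduction to Cones).** *$O_\infty$ is finitely determined iff at least one of the following holds:*

- (Empty) *Some $K_T$ contains no point with $z>0$.*
- (Stab) *$K_T=K_\infty$ for some $T$.*

*Proof.* The slice $z=1$ of $K_T$ is $O_T\times\{1\}$, so both conditions are sufficient. If (Empty) fails, then each $K_T$ is the closure of the cone spanned by this slice, because we can add a small multiple of a point with $z>0$ to any of its points. Then $O_T=O_{T'}$ implies $K_T=K_{T'}$. ∎

An *exponential polynomial* is a finite sum of terms $a\,t^e\lambda^t$ with $a\in\mathbb R$, $e\in\mathbb N$, and $\lambda>0$. Its *eventual sign* is the sign of $a$ in the non-zero term with the lexicographically largest pair $(\lambda,e)$, and $0$ if there is no such term. We call it *algebraic* if all $a$ and $\lambda$ are algebraic. Then we can compute its eventual sign, and a threshold beyond which it has this sign.

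We use the theorems of Minkowski–Weyl, Gordan, and Motzkin in their standard forms [20].

## 3 Systems with Real Eigenvalues

In this section, every eigenvalue of $A$ has a real power. By (Aper), all eigenvalues are then non-negative. Sect. 3.1 expresses (Stab) by eventual signs, and Sect. 3.2 provides closed forms. The root bound of Sect. 3.3 lets us replace the horizon by sample points in Sect. 3.4. The resulting linear problem is solved in Sect. 3.5.

### 3.1 From Finite Determination to Eventual Signs

Let $\mathit{Ev}$ be the set of all $\xi$ such that $\ell_{i,n}(\xi)\ge0$ for all $i$ and all sufficiently large $n$. The threshold for $n$ may depend on $\xi$. The next lemma removes this dependence, and it holds for arbitrary eigenvalues.

**Lemma 3 (Eventual Signs Suffice).** (Stab) *holds iff $K_T\subseteq\mathit{Ev}$ for some $T$.*

*Proof.* Clearly $K_\infty\subseteq\mathit{Ev}$. Conversely, let $K_T\subseteq \mathit{Ev}$. The cone $K_T$ has finitely many generators. So there is an $N\ge T$ such that all $\ell_{i,n}$ with $n>N$ are non-negative on the generators, and hence on $K_T$. Thus $K_N=K_\infty$. ∎

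### 3.2 Closed Forms and Worst-Case Shifts

For $w\in W$, let $S_w(x,z)=(Ax+zw,z)$. By the definition of $\sigma_i$,
$$\ell_{i,n}(S_w\xi)-\ell_{i,n+1}(\xi)=z\cdot\Big(c_iA^nw-\min_{w'\in W}c_iA^nw'\Big).\tag{1}$$

For vertices $w,w'$ of $W$ and $n\ge d$, the expression $c_iA^n(w-w')$ is an algebraic exponential polynomial in $n$. So we can compute a vertex $w_i$ and a number $n_1$ such that $w_i$ minimizes $c_iA^n$ on $W$ for all $n\ge n_1$. For these $n$, (1) gives $\ell_{i,n+1}=\ell_{i,n}\circ S_{w_i}$.

The Jordan form of $S_{w_i}$ now yields a number $n_0\ge n_1$ and linear forms $\varphi_{i,\lambda,e}$ with real algebraic coefficients such that
$$\ell_{i,n}(\xi)=\sum_{\lambda,e}\varphi_{i,\lambda,e}(\xi)\,n^e\lambda^n\qquad\text{for all }n\ge n_0.\tag{Closed}$$
Here $\lambda$ ranges over the positive eigenvalues of $S_{w_i}$, and $e$ is less than the multiplicity of $\lambda$. So there are at most $d+1$ addends.

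If $z\ge0$, then induction on $s$ in (1) shows
$$\ell_{i,n}(S_w^s\xi)\ge\ell_{i,n+s}(\xi),\quad\text{with equality if }w=w_i\text{ and }n\ge n_0.\tag{Shift}$$
This replaces the shift invariance of deterministic loops used in [10]. Every shift preserves satisfied constraints, and the shift by $w_i$ also preserves late violations of constraint $i$.

**Example 4 (Closed Forms, Ex. 1 cont.).** We can take $n_0=0$ and obtain
$$\ell_{1,n}=x_1+(10+n)z,\qquad \ell_{2,n}=2^nx_2-x_1-2nz.$$
The worst disturbance is $1$ for the first constraint and $2$ for the second.

### 3.3 Bounded Number of Real Roots

A function $\sum_\lambda p_\lambda(t)\lambda^t$, with distinct bases $\lambda>0$ and non-zero real polynomials $p_\lambda$, has at most $\sum_\lambda(\deg p_\lambda+1)-1$ real roots [17, Part V, No. 75]. So for each $\xi$, the right-hand side of (Closed), as a function of a real variable, is identically zero or has at most $d$ roots. We use this through the following form of the counting argument in [10].

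**Lemma 5 (Root-Free Interval).** *Let $u_1,\dots,u_k$ be continuous functions, each of which is identically zero or has at most $d$ real roots. Let $M\ge1$, and let all of them be non-negative at the points $t_0+jM$ for $0\le j\le kd$. Then for one of these points $s$, every $u_l$ is identically zero or positive on $[s,s+M)$.*

*Proof.* The $kd+1$ intervals $[s,s+M)$ are disjoint, and the non-zero functions have at most $kd$ roots in total. So one interval contains none of these roots. The non-zero functions are positive at its left end, and hence on the whole interval. ∎

### 3.4 Replacing the Horizon by Sample Points

Let $r=(m+1)d$ and
$$\Sigma_M=\{\xi\mid\ell_{i,n_0+jM}(\xi)\ge0\text{ for all }0\le i\le m,\ 0\le j\le r\}.$$
The number of inequations in $\Sigma_M$ does not depend on $M$.

**Lemma 6 (Sample Points).**

1. (Empty) *holds iff $\Sigma_M$ contains no point with $z>0$ for all large $M$.*
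2. (Stab) *holds iff $\Sigma_M\subseteq\mathit{Ev}$ for all large $M$.*

*Proof.* We have $K_{n_0+rM}\subseteq\Sigma_M$. Together with Lemma 3, this proves both "if" directions.

For the converse, let $T$ witness (Empty) or (Stab), let $M>T$, and let $\xi\in\Sigma_M$. Then $z\ge0$. Lemma 5 yields an integer $s$ with $\ell_{i,n}(\xi)\ge0$ for all $i$ and all $s\le n<s+M$. By (Shift),
$$S_w^s\xi\in K_{M-1}\subseteq K_T\qquad\text{for every }w\in W.$$
In the case of (Empty), we get $z=0$, since $S_w$ does not change $z$. In the case of (Stab), we get $S_w^s\xi\in K_\infty$. For each $i$, choose $w=w_i$. Then $\ell_{i,n+s}(\xi)=\ell_{i,n}(S_{w_i}^s\xi)\ge0$ for all $n\ge n_0$. Hence $\xi\in\mathit{Ev}$. ∎

### 3.5 Variable Elimination

A point $\xi$ lies outside $\mathit{Ev}$ iff for some $i$ and $(\lambda,e)$,
$$\varphi_{i,\lambda,e}(\xi)<0\quad\text{and}\quad\varphi_{i,\lambda',e'}(\xi)=0\text{ for all }(\lambda',e')>_{\rm lex}(\lambda,e).$$
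So each condition in Lemma 6 states that finitely many systems of linear inequations in $\xi$ are unsatisfiable for all large $M$. By (Closed), their coefficients are algebraic exponential polynomials in $M$.

Such statements are decided as in [10]. Fourier–Motzkin elimination only adds, subtracts, and multiplies coefficients and inspects their signs. Algebraic exponential polynomials are closed under these operations, so we can run the elimination with eventual signs. Only finitely many coefficients are inspected. Hence for all large $M$ their actual and eventual signs agree, and the run is a correct elimination for that value of $M$.

**Example 7 (Elimination, Ex. 4 finished).** Eliminating $x_1$ from $\ell_{1,0}\ge0$ and $\ell_{2,M}\ge0$ yields $2^Mx_2\ge(2M-10)z$. Let $M\ge6$ and $\xi\in\Sigma_M$. Then either $x_2>0$, or $x_2=z=0$ and thus also $x_1=0$. In both cases $\ell_{2,n}$ is eventually non-negative, and $\ell_{1,n}\ge\ell_{1,0}\ge0$ holds anyway. So $O_\infty$ is finitely determined. In fact, $O_5\ne O_6=O_\infty$.

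Without the constraint $-10\le x_1$, the point $(-2^{rM},-1,0)$ lies in $\Sigma_M\setminus\mathit{Ev}$. Since $(0,2)\in O_\infty$, both (Stab) and (Empty) fail.

Lemmas 2 and 6 now give our first result.

**Theorem 8 (Real Eigenvalues).** *Finite determination is decidable for systems with disturbances where every eigenvalue of $A$ has a real power.*

## 4 Undisturbed Systems with Arbitrary Eigenvalues

Now let $W=\{w\}$, $S=S_w$, and $\ell_i=\ell_{i,0}$, so that $\ell_{i,n}=\ell_iS^n$. With non-real eigenvalues, a constraint may change its sign infinitely often, and Lemma 5 does not apply. We split the problem into questions about invariant subspaces (Sect. 4.1), and show that these depend only on the positive eigenvalues (Sect. 4.2). This decides finite determination (Sect. 4.3) and polyhedrality (Sect. 4.4).

First we remove the eigenvalue $0$. Let $V$ be the image of $S^{d+1}$, on which $S$ is invertible. For $T\in\mathbb N\cup\{\infty\}$,
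$$K_{T+d+1}=K_d\cap\{\xi\mid S^{d+1}\xi\in K_T\cap V\}.$$
So (Empty), (Stab), and polyhedrality of $K_\infty$ are unaffected if we replace each $K_T$ by $K_T\cap V$, which we do from now on. On $V$ we have
$$\ell_iS^n\xi=\sum_{\lambda,e}\varphi_{i,\lambda,e}(\xi)\,n^e\lambda^n\qquad\text{for all }n\ge0,$$
where $\lambda$ and the linear forms $\varphi_{i,\lambda,e}$ may now be complex. The procedure for (Stab) below works for any such data $V,S,\ell_i$ with real algebraic coordinates, and so does Lemma 3.

### 4.1 Settled Points

A base $\lambda$ *occurs* in the sequence $(\ell_iS^n\xi)_n$ if $\varphi_{i,\lambda,e}(\xi)\ne0$ for some $e$. We call $\xi$ *settled* if for each $i$, one of the following holds:

- The sequence is zero.
- Exactly one of the occurring bases has maximal modulus, this base is positive, and its leading coefficient is positive.

Settled points belong to $\mathit{Ev}$.

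We need Berstel's theorem [1, Ch. 8]: Let $u(n)=\alpha H^n\beta$, where the matrix $H$ and the vectors $\alpha,\beta$ are real and non-negative. If $\rho>0$ is the largest modulus of a base occurring in $u$, then every occurring base of modulus $\rho$ is $\rho$ times a root of unity.

**Lemma 9 (Polyhedral Cones Are Settled).** *If $K_\infty$ is polyhedral, then all its points are settled. Hence* (Stab) *holds iff all points of some $K_T$ are settled.*

*Proof.* Let $g_1,\dots,g_N$ generate $K_\infty$. Since $SK_\infty\subseteq K_\infty$, we have $Sg_a=\sum_bH_{ba}g_b$ with $H\ge0$. For $\xi=\sum_a\beta_ag_a$ with $\beta\ge0$, we get $\ell_iS^n\xi=\alpha H^n\beta$, where $\alpha_b=\ell_i(g_b)\ge0$. If this sequence is not zero, then by Berstel's theorem and (Aper), its only base of maximal modulus is positive. The leading coefficient is positive because the sequence is non-negative. The second claim follows with Lemma 3. ∎

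For a triple $(i,\lambda,e)$, write $\varphi=\varphi_{i,\lambda,e}$ and
$$U=\{\xi\in V\mid\varphi_{i,\mu,f}(\xi)=0\text{ whenever }|\mu|>|\lambda|,\text{ or }\mu=\lambda\text{ and }f>e\}.$$
Replacing $\xi$ by $S\xi$ turns each addend $p_\mu(n)\mu^n$ of the sequence into $\mu p_\mu(n+1)\mu^n$. So $U$ is invariant under $S$, and $\varphi S=\lambda\varphi$ on $U$.

By definition, $\xi$ is not settled iff for some triple, $\xi\in U$ and either $\lambda>0$ and $\varphi(\xi)<0$, or $\lambda\notin\mathbb R$ and $\varphi(\xi)\ne0$. There are finitely many triples, and the $K_T$ decrease. So (Stab) holds iff every triple satisfies the applicable one of the following conditions:
$$\lambda>0:\qquad\varphi\ge0\text{ on }K_T\cap U\text{ for some }T,\tag{Pos}$$
$$\lambda\notin\mathbb R:\qquad\varphi=0\text{ on }K_T\cap U\text{ for some }T.\tag{Zero}$$

### 4.2 Removing Non-Real Eigenvalues

Let $U\subseteq V$ be invariant, and let $g_1,\dots,g_k$ be real linear forms. We call $g_j$ *blocked on $U$* if for some $T$, no $\xi\in U$ satisfies
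$$g_lS^n\xi\ge0\quad\text{and}\quad g_jS^n\xi>0\qquad\text{for all }l\text{ and all }n\le T.\tag{2}$$
By Motzkin's transposition theorem, this holds iff there are polynomials $y_1,\dots,y_k$ with non-negative coefficients and $y_j\ne0$ such that
$$\textstyle\sum_lg_l\,y_l(S)=0\quad\text{on }U.\tag{3}$$

Write $U=U_+\oplus U'$ with invariant summands, where the eigenvalues of $S$ are positive on $U_+$ and non-real on $U'$. We use Pólya's theorem [16]: if a real polynomial $q$ is positive on $[0,\infty)$, then $(1+X)^Nq$ has non-negative coefficients for some $N$.

**Lemma 10 (Blocked Forms).** *The form $g_j$ is blocked on $U$ iff it is blocked on $U_+$. For algebraic data, this is decidable.*

*Proof.* A relation (3) on $U$ restricts to $U_+$. Conversely, let (3) hold on $U_+$. The characteristic polynomial $q$ of $S$ on $U'$ is monic and has no real root. So some $h=(1+X)^Nq$ has non-negative coefficients. The map $h(S)$ vanishes on $U'$ and preserves $U_+$. Hence the polynomials $y_lh$ satisfy (3) on $U$.

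On $U_+$, each $g_lS^n\xi$ is an exponential polynomial that is zero or has at most $d$ real roots. Consider the system
$$\xi\in U_+,\qquad g_j\xi>0,\qquad g_lS^{aM}\xi\ge0\quad\text{for all }l\text{ and }0\le a\le kd.$$
If $g_j$ is not blocked, this system is satisfiable for every $M$. If it has a solution $\xi$, then Lemma 5 yields an $s$ such that $S^s\xi$ satisfies (2) with $T=M-1$. So $g_j$ is blocked iff the system is unsatisfiable for all large $M$. We decide this as in Sect. 3.5. ∎

### 4.3 Deciding Finite Determination

Since $\ell_0S=\ell_0$, (Empty) holds iff $\ell_0$ is blocked on $V$ in the list $\ell_0,\dots,\ell_m$. Similarly, $\varphi S^n=\lambda^n\varphi$ on $U$, so (Pos) holds iff $-\varphi$ is blocked on $U$ in the list $\ell_0,\dots,\ell_m,-\varphi$. Both are decidable by Lemma 10.

For (Zero), we determine which $\ell_i$ are blocked on $U$ in the list $\ell_0,\dots,\ell_m$, and put
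$$U^\circ=\{\xi\in U\mid\ell_iS^n\xi=0\text{ for all blocked }\ell_i\text{ and all }n\}.$$
As $\dim V\le d+1$ and $S$ is invertible, a sequence $(\ell_iS^n\xi)_n$ with $d+1$ consecutive zeros vanishes. So $U^\circ$ is computable.

**Lemma 11 (Eventual Span).** *For all large $T$, the span of $K_T\cap U$ is $U^\circ$.*

*Proof.* The span of the polyhedral cone $K_T\cap U$ is cut out in $U$ by those $\ell_iS^n$ with $n\le T$ that vanish on the cone. For each of them, $\ell_i$ is blocked by definition. So the span contains $U^\circ$.

Conversely, let $\ell_i$ be blocked. Take a relation (3) where $X^a$ has a positive coefficient in $y_i$. Let $T$ exceed all degrees in this relation by at least $d$, and let $\xi\in K_T\cap U$. Evaluate (3) at $S^s\xi$ for $0\le s\le d$. All addends are non-negative, so $\ell_iS^{a+s}\xi=0$. Hence $\ell_iS^n\xi=0$ for all $n$. ∎

Thus (Zero) holds iff $\varphi$ vanishes on $U^\circ$.

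**Example 12 (Rotations).** Let $x_1\gets\rho x_1$, let $(x_2,x_3)$ be rotated by the angle with cosine $3/5$, and let $P$ be given by $x_1+x_2\ge0$. Consider (Zero) for a non-real eigenvalue and this constraint $\ell_1$.

If $\rho=2$, then $x_1=0$ on $U$. So $\ell_1$ vanishes on $U_+$ and is blocked, and (Zero) holds. The conditions (Pos) hold as well, so $O_\infty$ is finitely determined. If $\rho\in\{1,\frac12\}$, then $U=U^\circ=V$ and (Zero) fails. As $0\in O_\infty$, the set is not finitely determined.

We have now decided both conditions of Lemma 2.

**Theorem 13 (Arbitrary Eigenvalues).** *Finite determination is decidable for all undisturbed systems.*

### 4.4 Deciding Polyhedrality

For $\rho=\frac12$ in Example 12, $O_\infty$ is a ray. So $O_\infty$ can be a polyhedron although the iteration never reaches it. We detect this by adding limit constraints.

*Computing the span of $K_\infty$:* Let $U$ be an invariant subspace containing $K_\infty$, initially $V$. Let $I$ be the set of all $i$ with $\ell_i\ne0$ on $U$. For $i\in I$, let $(\rho_i,e_i)$ be the lexicographically largest pair $(|\lambda|,e)$ with $\varphi_{i,\lambda,e}\ne0$ on $U$. Put $\psi_i=\varphi_{i,\rho_i,e_i}$, which is $0$ if there is no such term. Uniformly on bounded subsets of $U$,
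$$\frac{\ell_iS^n\xi}{n^{e_i}\rho_i^n}=\sum_{|\lambda|=\rho_i}\varphi_{i,\lambda,e_i}(\xi)\,(\lambda/\rho_i)^n+o(1).\tag{4}$$
For $\xi\in K_\infty$, the left-hand side is non-negative. Multiplying by $(\rho_i/\lambda)^n$ and averaging over $n$ gives
$$|\varphi_{i,\lambda,e_i}(\xi)|\le\psi_i(\xi)\qquad\text{whenever }|\lambda|=\rho_i.\tag{5}$$

Suppose that no point of $U$ makes all $\psi_i$ with $i\in I$ positive. By Gordan's theorem, we can compute a non-trivial non-negative combination of the $\psi_i$ that vanishes on $U$. Pick an $i$ that occurs in it. By (5), $\psi_i$ vanishes on $K_\infty$, and so do all $\varphi_{i,\lambda,e_i}$ with $|\lambda|=\rho_i$. Their common kernel in $U$ is a proper invariant subspace. We replace $U$ by it and repeat.

Otherwise, take a point where all $\psi_i$ are positive, and project it to $U_+$ along $U'$. This preserves the $\psi_i$ and annihilates all terms with non-real bases. By (4), there are a neighbourhood of the projected point in $U$ and an $N$ such that all $\ell_iS^n$ with $n\ge N$ are non-negative on this neighbourhood. Its image under $S^N$ is open in $U$ and lies in $K_\infty$. So $U$ is the span of $K_\infty$.

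*Adding the limit constraints:* If $z$ vanishes on $U$, then $O_\infty$ is empty. Otherwise, as in Lemma 2, $O_\infty$ is a polyhedron iff $K_\infty$ is polyhedral.

Suppose that $\varphi_{i,\lambda,e}\ne0$ on $U$ for some $i\in I$, some $e$, and some non-real $\lambda$ with $|\lambda|=\rho_i$. As $K_\infty$ spans $U$, it has a point where this form does not vanish. This point is not settled, so $K_\infty$ is not polyhedral by Lemma 9.

In the remaining case, we restrict the system to $U$ and add the constraints $\psi_i\ge0$ for $i\in I$. By (5), this does not change $K_\infty$. We claim that $K_\infty$ is polyhedral iff the extended system satisfies (Stab). The "if" direction is clear.

For the converse, fix an interior point $\eta$ of $K_\infty$ in $U$. For $i\in I$, the forms $\ell_iS^n$ and $\psi_i$ are non-zero on $U$ and non-negative on $K_\infty$, so they are positive at $\eta$. Scale them to have value $1$ at $\eta$, and call the resulting set $\Gamma$. By (4), $\Gamma$ consists of finitely many convergent sequences and their limits, so it is compact. Hence the cone generated by $\Gamma$ is closed, and it is the dual cone of $K_\infty$. If $K_\infty$ is polyhedral, then the convex hull of $\Gamma$ is a polytope, whose vertices lie in $\Gamma$. So finitely many constraints of the extended system define $K_\infty$.

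Sect. 4.3 decides (Stab) for the extended system. If it holds, the iteration for that system terminates and yields $K_\infty$.

**Theorem 14 (Polyhedrality).** *For undisturbed systems, it is decidable whether $O_\infty$ is a polyhedron. If so, a description of $O_\infty$ with real algebraic coefficients is computable.*

## 5 Limits of Decidability

### 5.1 Disturbances with Arbitrary Eigenvalues

The Positivity problem asks whether $cA^nw\ge0$ for all $n$, for given rational $c$, $A$, and $w$. After scaling, we may assume $\|A\|_\infty\le\frac12$ and $\|w\|_\infty\le1$. Let $W$ be the segment from $0$ to $w$, and let $P=\{x\mid cx\ge0,\ \|x\|_\infty\le2\}$.

If all $cA^nw$ are non-negative, then $0\in O_\infty$. If $cA^aw<0$, then the offset $\sigma(n)$ of the constraint $cx\ge0$ is at most $cA^aw$ for all $n>a$. Since $cA^nx$ tends to $0$ uniformly on $P$, some $O_T$ is empty.

Now add a variable with the update $y\gets2y$ and the constraint $|y|\le1$. The new sets $O_T\times[-2^{-T},2^{-T}]$ stabilize iff some $O_T$ is empty. So the restriction in Theorem 8 cannot be removed without solving Positivity.

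**Theorem 15 (Hardness).** *The complement of the Positivity problem reduces to finite determination of systems with disturbances.*

### 5.2 Control Inputs

For a system $x\gets Ax+Bu$ with rational polytopes $\mathcal X$ and $\mathcal U$, let
$$C_0=\mathcal X,\qquad C_{T+1}=\{x\in\mathcal X\mid Ax+Bu\in C_T\text{ for some }u\in\mathcal U\}.$$
The maximal controlled invariant set is *finitely determined* if $C_T=C_{T+1}$ for some $T$.

For $G\in\mathbb Q^{k\times k}$, let $f(x)$ result from clipping each coordinate of $Gx$ to $[-1,1]$. Blondel, Bournez, Koiran, and Tsitsiklis [4] proved that it is undecidable whether $f$ is nilpotent, i.e., whether $f^T\equiv0$ for some $T$. Since $f$ maps into $Q=[-1,1]^k$, it suffices to consider $f$ on $Q$.

*Making $f$ an optimal policy:* We use the $1$-norm and its operator norm. Let $L=1+\|G\|$ and $\varepsilon=1/(2L)$. For $x,x'\in Q$, define
$$\kappa(x,x')=\|x\|+\|x'-Gx\|,\qquad J_0=0,\qquad J_{T+1}(x)=\min_{x'\in Q}\big(\kappa(x,x')+\varepsilon J_T(x')\big).$$
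Each $J_T$ is $L$-Lipschitz, being a minimum of $L$-Lipschitz functions of $x$. For $x'\in Q$, we have
$$\|x'-Gx\|=\|x'-f(x)\|+\|f(x)-Gx\|.$$
As $\varepsilon L<1$, the minimum is therefore attained at $x'=f(x)$. Hence
$$J_T(x)=\sum_{t<T}\varepsilon^t\,\kappa\big(f^t(x),f^{t+1}(x)\big).$$
So $J_T=J_{T+1}$ iff $f^T\equiv0$ on $Q$. Moreover, $\kappa\le\beta$ and $J_T\le2\beta$ for $\beta=k(L+1)$.

*Turning the cost into a constraint:* Let $\mathcal U=Q\times[0,2\beta]$ and
$$\mathcal X=\{((x,y),(x',y'))\in\mathcal U\times\mathcal U\mid\kappa(x,x')+\varepsilon y'\le y\}.$$
Since $\kappa$ is convex and piecewise linear, $\mathcal X$ is a rational polytope. Regard it as a relation on $\mathcal U$. By induction, the points that start a path of length $T$ form the set
$$D_T=\{(x,y)\in\mathcal U\mid y\ge J_T(x)\}.$$

Take the system $(v,v')\gets(v',u)$ with state constraint $\mathcal X$ and inputs $u\in\mathcal U$. Then $C_T=\{(v,v')\in\mathcal X\mid v'\in D_T\}$, and the projection of $C_T$ to $v$ is $D_{T+1}$. So the $C_T$ stabilize iff the $D_T$ do, which holds iff $f$ is nilpotent.

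This system is controllable and satisfies $A^2=0$. The equilibrium $v=v'=u=(0,\beta)$ is interior to both constraint sets, and we can translate it to the origin.

**Theorem 16 (Undecidability).** *Finite determination of maximal controlled invariant sets is undecidable. This holds even if $(A,B)$ is controllable, $A^2=0$, and $\mathcal X$ and $\mathcal U$ are polytopes with the origin in their interiors.*

## 6 Related Work

The iteration for maximal invariant sets goes back to Bertsekas [2]; see [3] for a survey. The criteria in [11, 13] are sufficient but not necessary. For control inputs, Vidal et al. [23] identify subclasses where the iteration terminates, and Rungger and Tabuada [19] compute inner and outer approximations. Theorem 16 shows that no computable criterion captures all terminating instances.

The closest exact results concern the dual problem. For homogeneous constraints and $W=\{0\}$, finite determination means that the vectors $c_iA^n$ span a finitely generated cone. Up to transposition, this cone is the reachable set of a system with non-negative inputs. For a single input, the cone and its closure have been studied through spectral conditions by Roitman and Rubinstein [18], Farina and Benvenuti [8], and Zeinaly et al. [24]. Theorems 13 and 14 cover any number of inputs.

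The root bound, the sample points, and the elimination with eventual signs are taken from Frohn et al. [10], who decide (Empty) for undisturbed systems with real eigenvalues. The new steps are the treatment of (Stab) in Lemmas 3, 6, and 9, the use of worst-case shifts, and the limit constraints.

Several other ingredients have earlier sources. Eventually constant extremal inputs for real spectra, and Positivity-hardness for systems with inputs, appear in Fijalkow et al. [9]. Pólya's theorem was applied to linear equations over polynomials with non-negative coefficients by Dong [7]. Our computation of the span of $K_\infty$ follows the dominant-term analysis of Tiwari [22] and Braverman [5]. That piecewise affine maps arise as solutions of parametric linear programs was shown by Hempel et al. [12].

Dai and Xia [6] showed that the non-terminating inputs of a linear loop need not form a semialgebraic set. For loops with non-strict guards, Theorem 14 decides whether they form a polyhedron. Termination of linear constraint loops over the reals was recently proved decidable [25]. Thus one can decide whether a maximal controlled invariant set is empty, but by Theorem 16 not whether it is finitely determined. Monniaux [14] proved that the existence of *some* suitable polyhedral invariant is undecidable for programs over linear arithmetic, whereas we consider the maximal invariant set of a single update.

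## 7 Conclusion

Finite determination is decidable for undisturbed linear systems with polyhedral constraints, and so is polyhedrality of the maximal invariant set. Finite determination remains decidable under disturbances if the eigenvalues are real, and it becomes undecidable with control inputs. For disturbances with arbitrary eigenvalues we proved Positivity-hardness, and decidability remains open. We have not determined the complexity of the decidable cases or implemented the procedures.

## References

1. J. Berstel, C. Reutenauer. *Noncommutative Rational Series with Applications.* Cambridge University Press, 2011.
2. D. P. Bertsekas. Infinite-time reachability of state-space regions by using feedback control. *IEEE Trans. Autom. Control* 17, 1972.
3. F. Blanchini. Set invariance in control. *Automatica* 35, 1999.
4. V. D. Blondel, O. Bournez, P. Koiran, J. N. Tsitsiklis. The stability of saturated linear dynamical systems is undecidable. *J. Comput. Syst. Sci.* 62, 2001.
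5. M. Braverman. Termination of integer linear programs. CAV 2006.
6. L. Dai, B. Xia. Non-termination sets of simple linear loops. ICTAC 2012.
7. R. Dong. Solving homogeneous linear equations over polynomial semirings. STACS 2023.
8. L. Farina, L. Benvenuti. Polyhedral reachable set with positive controls. *Math. Control Signals Syst.* 10, 1997.
9. N. Fijalkow, J. Ouaknine, A. Pouly, J. Sousa-Pinto, J. Worrell. On the decidability of reachability in linear time-invariant systems. HSCC 2019.
10. F. Frohn, J. Giesl, P. Giesl, N. Lommen. On deciding constant runtime of linear loops. arXiv:2601.08492, 2026.
11. E. G. Gilbert, K. T. Tan. Linear systems with state and control constraints: the theory and application of maximal output admissible sets. *IEEE Trans. Autom. Control* 36, 1991.
12. A. B. Hempel, P. J. Goulart, J. Lygeros. Every continuous piecewise affine function can be obtained by solving a parametric linear program. ECC 2013.
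13. I. Kolmanovsky, E. G. Gilbert. Theory and computation of disturbance invariant sets for discrete-time linear systems. *Math. Probl. Eng.* 4, 1998.
14. D. Monniaux. The existence of polyhedral invariants is undecidable for linear systems. arXiv:2609.31146, 2026.
15. J. Ouaknine, J. Worrell. Positivity problems for low-order linear recurrence sequences. SODA 2014.
16. G. Pólya. Über positive Darstellung von Polynomen. *Vierteljschr. Naturforsch. Ges. Zürich* 73, 1928.
17. G. Pólya, G. Szegő. *Problems and Theorems in Analysis II.* Springer, 1998.
18. M. Roitman, Z. Rubinstein. On linear recursions with nonnegative coefficients. *Linear Algebra Appl.* 167, 1992.
19. M. Rungger, P. Tabuada. Computing robust controlled invariant sets of linear systems. *IEEE Trans. Autom. Control* 62, 2017.
20. A. Schrijver. *Theory of Linear and Integer Programming.* Wiley, 1986.
21. M. Sheeran, S. Singh, G. Stålmarck. Checking safety properties using induction and a SAT-solver. FMCAD 2000.
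22. A. Tiwari. Termination of linear programs. CAV 2004.
23. R. Vidal, S. Schaffert, J. Lygeros, S. Sastry. Controlled invariance of discrete time systems. HSCC 2000.
24. Y. Zeinaly, J. H. van Schuppen, B. De Schutter. Linear positive systems may have a reachable subset from the origin that is either polyhedral or nonpolyhedral. *SIAM J. Matrix Anal. Appl.* 41, 2020.
25. Termination is decidable for linear constraint loops over the reals. arXiv:2612.11770, 2026.
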